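\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand\Ha{\mathbb{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\g{\mathfrak{g}}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\re{\operatorname{Re}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Nm{\operatorname{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Maass waveforms and theta functions]{Maass waveforms that can be expressed in terms of theta functions}
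\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ramanujan's function $\sigma$ is both an indefinite theta function and the $q$-series of a Maass waveform. We determine which Maass cusp forms have a $q$-series that satisfies an algebraic differential equation over the field generated by Lambert series, mock theta functions and the theta functions of non-degenerate rational cones of all ranks and signatures. Among the forms of eigenvalue larger than $3/16$ on subgroups of finite index in $\SL_2(\Z)$, these are exactly the forms of eigenvalue $1/4$ that come from real quadratic fields.
\end{abstract}
\maketitle

\section{Introduction}
Andrews, Dyson and Hickerson \cite{ADH} explained the behaviour of the coefficients of
\begin{equation*}
\begin{split}
\sigma(q)&=\sum_{n\geq0}\frac{q^{n(n+1)/2}}{(1+q)\cdots(1+q^n)},\\
\sigma^*(q)&=2\sum_{n\geq1}\frac{(-1)^nq^{n^2}}{(1-q)(1-q^3)\cdots(1-q^{2n-1})}
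\end{split}
\end{equation*}
by writing both series as sums over cones in a plane of signature $(1,1)$. For instance
\begin{equation}\label{sigma}
\sigma(q)=\sum_{n\geq0}\ \sum_{|j|\leq n}(-1)^{n+j}(1-q^{2n+1})\,q^{n(3n+1)/2-j^2}.
\end{equation}
Cohen \cite{cohen} deduced that $q^{1/24}\sigma(q)$ and $q^{-1/24}\sigma^*(q)$ list the Fourier coefficients of positive and of negative index of a Maass cusp form $\phi_0$ of eigenvalue $1/4$.

In \cite{zwegers} Zwegers applies Cohen's construction to an arbitrary cone in a plane of signature $(1,1)$. He shows that the result has a modular completion, and that it is a Maass waveform when automorphs of the quadratic form match up the walls. For further examples of this kind, and for their behaviour at roots of unity, see \cite{LNR,KRW,BLR,BN}. Li and Roehrig \cite{LR} write the completion as a theta integral, which ties the construction to the waveforms that Maass \cite{maass} attached to real quadratic fields.

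There are many other Maass waveforms. Already in eigenvalue $1/4$ we have those attached to even tetrahedral and octahedral Galois representations \cite{langlands,tunnell}. Their coefficients are small algebraic integers, just like those of $\sigma$, but no formula like \eqref{sigma} is known for them. One might hope to find such a formula by using cones of higher rank, or by taking products and quotients. For holomorphic forms this hope is justified: every form of weight one, whatever its Galois representation, is an algebraic function of Jacobi's theta functions.

So we ask which Maass waveforms can be reached from theta functions, if we allow cones of any rank and signature, all algebraic operations, and the solution of algebraic differential equations. We will show that nothing is gained: the only cusp forms that we get are those of eigenvalue $1/4$ from real quadratic fields, which Zwegers' construction already gives. Modulo these, the $q$-series of linearly independent Maass cusp forms satisfy no algebraic differential relation at all over the theta functions. The proof also shows which cones are needed for which quadratic field. In particular, $\sigma$ and $\sigma^*$ cannot be obtained from modular forms, mock theta functions and false theta functions.

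Our cones are required to have non-degenerate faces, the quadrant that gives the Lambert series being the one exception. We also make no claim about $q$-hypergeometric series that are not expressible through theta functions. Whether such a series can give a non-dihedral waveform remains open.

The idea of the proof is to approach a cusp along a horocycle. To first order each of our functions reproduces itself there, so the lower order terms are tangent to the variety of algebraic relations. For a Maass form the relevant term, seen as a function of the cusp, contains all the Fourier coefficients. For a cone the term of the same order only sees faces of codimension at most two, and this is why binary quadratic forms appear, however large the rank is. Transformation formulas were used to prove differential independence by Mahler \cite{mahler}, and expansions at roots of unity by Pupyrev \cite{pupyrev}. Exact transformation formulas for various classes of cones can be found in \cite{thesis,BKMN,BN,murakami}. We only need three terms of an asymptotic expansion, but we need them in every signature, and we derive them directly.

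Section 2 contains the definitions and the two main theorems. In sections 3 and 4 we find the expansions, in section 5 we average them over the cusps, and in section 6 we prove the theorems. The last two sections treat examples: $\sigma$ and $\sigma^*$ in section 7, and Galois representations in section 8.

\section{Definitions and statement of results}
We write $e(x)=e^{2\pi ix}$, $\tau=x+iy\in\Ha$, $q=e(\tau)$ and $D=\frac1{2\pi i}\frac d{d\tau}$. Let $Q(\nu)=\frac12\nu^tA\nu$ be a rational quadratic form on $\R^r$, with bilinear form $B(\nu,\mu)=\nu^tA\mu$. For $S\subset\{1,\dots,r\}$ let $V_S$ be the corresponding coordinate subspace and $A_S$ the corresponding principal submatrix, with $\det A_\emptyset=1$.

\begin{definition}\label{deftheta}
We call $Q$ regular if it is positive on $\R_{\geq0}^r\setminus\{0\}$ and $\det A_S\neq0$ for all $S$. For a periodic function $m$ on $\Z^r$ and a polynomial $P$ we then put
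\begin{equation*}
\Theta_{m,P}(\tau):=\sideset{}{'}\sum_{\nu\in\Z_{\geq0}^r}m(\nu)P(\nu)\,q^{Q(\nu)},
\end{equation*}
where the prime means that a term gets a factor $\frac12$ for each vanishing coordinate. The fields of $Q$ are the quadratic fields among the
\begin{equation*}
\Q\bigl(\sqrt{-\det A_S\det A_{S'}}\bigr),\qquad S'\subset S,\quad|S\setminus S'|=2.
\end{equation*}
\end{definition}

There is no condition on the signature. We also use the \emph{Lambert series}
\begin{equation*}
L(\tau)=\sum_{\nu_1,\nu_2\geq1}m(\nu)\,\nu_1^{k-1}q^{\kappa\nu_1\nu_2},\qquad k\in\Z_{\geq1},\quad\kappa\in\Q_{>0},
\end{equation*}
with $m$ periodic. By a \emph{mock theta function} we mean a holomorphic function $h$ on $\Ha$ for which there is a cusp form $g$ of weight $3/2$ such that
\begin{equation}\label{mock}
h(\tau)+\int_{-\overline\tau}^{i\infty}\frac{g(u)}{\sqrt{-i(u+\tau)}}\,du
\end{equation}
transforms with weight $1/2$ on a congruence subgroup, with a multiplier of finite order. Up to powers of $q$ this includes Ramanujan's examples \cite{thesis,zagier}.

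\begin{definition}
Let $\cK$ be a set of real quadratic fields. We denote by $\cT_\cK$ the field generated over $\C$ by the following functions and all their derivatives:
\begin{enumerate}
\item the $\Theta_{m,P}$, for all regular $Q$ whose real fields lie in $\cK$;
\item the Lambert series;
\item the mock theta functions.
\end{enumerate}
If $\cK$ is the set of all real quadratic fields we write $\cT$.
\end{definition}

A function $f$ is \emph{differentially algebraic} over such a field if $f,Df,D^2f,\dots$ are algebraically dependent over it. This property is preserved under field operations and under solving further algebraic differential equations.

\begin{remark}\label{large}
Already over $\cT_\emptyset$ the differentially algebraic functions include $\tau$, all powers of $q$, all modular forms on subgroups of finite index in $\SL_2(\Z)$, their iterated integrals, and the products $\prod_{n\geq0}(1-\zeta q^{\alpha+\beta n})$ with $\zeta$ a root of unity and $\alpha,\beta\in\Q_{>0}$. Indeed $E_4-1$, $E_6-1$ and the logarithmic derivatives of these products are Lambert series.

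The field $\cT$ contains the theta functions of every rational polyhedral cone on which $Q$ is positive, provided that $Q$ is non-degenerate on the span of each face: a generic barycentric subdivision cuts such a cone into regular ones. If $Q$ is positive definite, then all its fields are imaginary and we get elements of $\cT_\emptyset$. Shifting the walls of a regular cone changes the sum by finitely many slices, and by induction these are combinations of theta functions of lower rank and powers of $q$.
\end{remark}

Let $\cM_s$ be the space of Maass cusp forms of weight $0$ and eigenvalue $s(1-s)$ on subgroups of finite index in $\SL_2(\Z)$. We always assume that $s(1-s)>\frac3{16}$, which on congruence subgroups is automatic \cite{GJ}, and we take $s\in(\frac14,\frac12]$ or $s\in\frac12+i\R_{>0}$. Following Lewis and Zagier \cite{LZ} we attach a $q$-series to each form.

\begin{definition}
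For $\phi\in\cM_s$ with Fourier expansion
\begin{equation*}
\phi(\tau)=y^{1/2}\sum_{n\neq0}a_\phi(n)K_{s-1/2}(2\pi|n|y)\,e(nx),
\end{equation*}
where $n$ runs over rational numbers of bounded denominator, we put
\begin{equation*}
f_\phi(\tau):=\sum_{n>0}n^{s-1/2}a_\phi(n)\,q^n.
\end{equation*}
\end{definition}

Let $K$ be a real quadratic field and $\chi$ a primitive ray class character of $K$ which has the same sign $\pm$ at both real places and does not factor through the norm. By \cite{maass}
\begin{equation*}
\phi_\chi(\tau)=y^{1/2}\sum_{\mathfrak a}\chi(\mathfrak a)K_0(2\pi\Nm\mathfrak a\,y)\bigl(e(\Nm\mathfrak a\,x)\pm e(-\Nm\mathfrak a\,x)\bigr)
\end{equation*}
lies in $\cM_{1/2}$. Let $\cZ_K$ be the span of the $\phi_\chi(\kappa\tau)$ with $\kappa\in\Q_{>0}$, and put $\cZ_\cK=\sum_{K\in\cK}\cZ_K$. Up to rescaling, these forms are linear combinations of the waveforms in \cite[section 7]{zwegers}, with a unit of $K$ as the automorph. Our first theorem is a converse to that construction.

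\begin{theorem}\label{main}
For a non-zero $\phi\in\cM_s$ the following are equivalent:
\begin{enumerate}
\item $f_\phi$ is differentially algebraic over $\cT$;
\item $f_\phi$ is a linear combination of functions $\Theta_{m,1}$ attached to regular forms of signature $(1,1)$;
\item $s=\frac12$ and $\phi\in\sum_K\cZ_K$, where $K$ runs over the real quadratic fields.
\end{enumerate}
\end{theorem}

In particular (1) forces $\phi$ to be a form on a congruence subgroup. We will get this from the following more precise result.

\begin{theorem}\label{indep}
Let $\cK$ be any set of real quadratic fields. Let $\phi_i\in\cM_{s_i}$ be finitely many forms which are linearly independent modulo $\cZ_\cK$. Then the functions $D^jf_{\phi_i}$, for all $i$ and all $j\geq0$, are algebraically independent over $\cT_\cK$.
\end{theorem}

\section{The expansion of $\Theta$ along a horocycle}\label{sectheta}
From now on $\cK$ is fixed, and we consider finitely many functions at a time. We replace $\tau$ by a sufficiently divisible multiple of $\tau$, so that all exponents of $q$ are integers, and then choose a sufficiently divisible $N$. Throughout,
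\begin{equation*}
\gamma=\begin{pmatrix}a&*\\c&d\end{pmatrix}\in\Gamma_1(N),\quad c>0,\quad\xi=-\frac dc,\quad z=\tau+t,\quad w=z-\xi,
\end{equation*}
so that $cz+d=cw$ and $\gamma z=\frac ac-\frac1{c^2w}$. In all expansions $\gamma$ is fixed and $t\to+\infty$ through the integers. Error terms are locally uniform in $\tau$.

The coefficients of the expansions will depend on $\gamma$ through sums
\begin{equation}\label{sums}
F(\xi)=\sum_{x\in(\Z\setminus\{0\})^\rho}m(x)\,e(\xi Q_0(x))\,R(x),
\end{equation}
taken symmetrically in each variable. Here $m$ is periodic and $Q_0$ is a non-degenerate rational quadratic form which is integral on the support of $m$. We call $F$ a \emph{unary sum} if $\rho=1$ and $R=1/x$ or $1/x^2$, and a \emph{binary sum} if $\rho=2$ and $R=1/(x_1x_2)$. The function $m(x)e(\xi Q_0(x))$ has period $Hc$, for an $H$ independent of $\gamma$. So, unless $R=1/x^2$, we have
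\begin{equation}\label{cot}
F(\xi)=\sum_{0<|x_i|<Hc/2}m(x)\,e(\xi Q_0(x))\prod_{i=1}^\rho\frac\pi{Hc}\cot\frac{\pi x_i}{Hc}=O(\log^\rho c).
\end{equation}

\begin{definition}
A binary sum is admissible if either $Q_0=x_1x_2$, or else $Q_0(1,0)\,Q_0(0,1)\neq0$ and $\Q(\sqrt{\operatorname{disc}Q_0})$ is $\Q$, imaginary, or in $\cK$. We denote by $\cS$ the space of functions of $\gamma$ spanned by the constants, the unary sums, the admissible binary sums, and the functions that tend to $0$ as $c\to\infty$.
\end{definition}

Let $Q$ be regular with its real fields in $\cK$, and fix positive integers $M$ and $J$. Let $\pi_S$ be the $B$-orthogonal projection onto $V_S$. By our rescaling we may assume that $Q$ is integral on a lattice $\frac1\ell\Z^r$ which contains all the $\pi_S\Z^r$. Let $\mathcal P_S$ be the space of functions on $V_S$ which are supported on $\pi_S\Z^r$ and invariant under $M\Z^r\cap V_S$. Summing over the orthant of $V_S$, with $m\in\mathcal P_S$ and $\deg P\leq J$, we get series $\Theta^S_{m,P}$, which we call the series of the face $S$. After multiplying the coordinates by $\ell$ they are as in Definition \ref{deftheta}. The series of all faces span a finite-dimensional space $E$.

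\begin{proposition}\label{theta}
Let $m$ have period $M$, let $P$ be homogeneous of degree at most $J$, and put $k=\frac r2+\deg P$. Then
\begin{equation*}
\Theta_{m,P}(\gamma z)=\eps(\gamma)^{r}(cw)^k\Bigl(\Theta^\sharp_{m,P}(\tau)+w^{-1/2}G_1(\tau)+w^{-1}G_2(\tau)+O(|w|^{-3/2})\Bigr),
\end{equation*}
where $\eps(\gamma)=\pm1$ does not depend on $Q$, and
\begin{enumerate}
\item $\Theta^\sharp_{m,P}-\Theta_{m,P}$ is a linear combination of the series obtained by restricting $m$ and $P$ to the proper faces, with coefficients depending only on $Q$;
\item $G_1$ is the sum of an element of $E$ independent of $\gamma$ and of terms $F(\xi)\,\Theta^{S\,\sharp}_{m',P}$, where $|S|=r-1$, $m'\in\mathcal P_S$, and $F$ is a unary sum with $R=1/x$ for the restriction of $Q$ to $V_S^\perp$;
\item $G_2\in\cS\otimes E$.
\end{enumerate}
The corresponding statements hold for the series of every face, with the same space $E$.
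\end{proposition}

We need two lemmas.

\begin{lemma}\label{gauss}
Let $Q$ be non-degenerate and integral on $\Z^r$, let $\varsigma$ be the signature of $A$, and put $m_\gamma(\nu)=m(\nu)e(aQ(\nu)/c)$. For $\mu\in A^{-1}\Z^r$ the sum
\begin{equation*}
c^{-r}\sum_{\nu\bmod c}m_\gamma(\nu)\,e(-B(\mu,\nu)/c)
\end{equation*}
vanishes unless $\mu\in\Z^r$, and then it equals
\begin{equation*}
\eps(\gamma)^r\,c^{-r/2}\,|\det A|^{1/2}e(\varsigma/8)\ m(\mu)\,e(\xi Q(\mu)).
\end{equation*}
\end{lemma}
\begin{proof}
For $j\in\Z^r$ the substitution $\nu\mapsto\nu+cA^{-1}j$ multiplies the sum by $e(-\mu^tj)$, which gives the first claim. For $\mu\in\Z^r$ the substitution $\nu\mapsto\nu+d\mu$ turns the sum into
\begin{equation*}
e(\xi Q(\mu))\,c^{-r}\sum_{\nu\bmod c}m(\nu+\mu)\,e(aQ(\nu)/c).
\end{equation*}
Shifting $\nu$ by $\frac cMA^{-1}j$ shows that only the class $\nu\equiv0\bmod M$ contributes, so we may replace $m(\nu+\mu)$ by $m(\mu)$. For $a=1$ the reciprocity law for Gauss sums gives $\sum_\nu e(Q(\nu)/c)=c^{r/2}|\det A|^{1/2}e(\varsigma/8)$. For general $a$ we apply the automorphism $e(1/c)\mapsto e(a/c)$. Since $a\equiv1\bmod N$ it fixes the last two factors, and we let $\eps(\gamma)$ be the sign by which it multiplies $\sqrt c$.
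\end{proof}

\begin{lemma}\label{fresnel}
Let $Q$ be a form on $\R^n$ with non-zero principal minors, and let $C\subset\R^n$ be given by $v_i\geq0$ for some of the indices $i$. There are differential operators $\cL_l$ with constant coefficients, homogeneous of order $l$, such that for smooth $b$ supported in the unit ball and $\lambda\geq1$
\begin{equation*}
\int_Cb(v)\,e(-\lambda Q(v))\,dv=\lambda^{-n/2}\Bigl(\sum_{l=0}^2\lambda^{-l/2}(\cL_lb)(0)+O(\lambda^{-3/2})\Bigr).
\end{equation*}
The implied constant is bounded by a multiple of a $C^j$-norm of $b$. For $C=\R^n$ we have $\cL_0=|\det A|^{-1/2}e(-\varsigma/8)$.
\end{lemma}
\begin{proof}
If $v$ has support $S$ and $v_i\,\partial_iQ(v)=0$ for all $i$, then $A_Sv_S=0$ and so $v=0$. Hence
\begin{equation*}
Y=\Bigl(\sum_iv_i^2(\partial_iQ)^2\Bigr)^{-1}\sum_iv_i^2\,(\partial_iQ)\,\partial_i
\end{equation*}
is a smooth vector field away from $0$. It is tangent to the coordinate hyperplanes, its coefficients are homogeneous of degree $-1$, and $YQ=1$. Call $b$ a symbol of order $l$ if $\partial^\alpha b=O((1+|v|)^{l-|\alpha|})$ for all $\alpha$. Away from $0$, integration by parts along $Y$ gives no boundary terms and lowers the order of a symbol by $2$. So $b\mapsto\int_Cb\,e(-Q)$ extends to a continuous functional on the symbols of any given order.

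Now replace $v$ by $\lambda^{-1/2}v$. By Taylor's formula $b(\lambda^{-1/2}v)$ is its Taylor polynomial of degree $2$ plus $\lambda^{-3/2}$ times a symbol of order $3$ which is bounded uniformly in $\lambda$. This gives the expansion. The last statement is Fresnel's integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Write $w=\lambda+iy$ and put
\begin{equation*}
\begin{gathered}
\eta=\lambda-\frac{\lambda^2}w=iy+\frac{y^2}w,\qquad U(u)=P(u)\,e(\eta Q(u)),\\
\Psi_\mu(u)=B(\mu,u)-Q(u).
\end{gathered}
\end{equation*}
Within bounded distance of the orthant, $U$ and its derivatives decay rapidly, uniformly for large $\lambda$. We expand $m_\gamma$ in a finite Fourier series, apply Poisson summation on the orthant, and substitute $\nu=c\lambda u$. By Lemma \ref{gauss} we get
\begin{equation}\label{poisson}
\begin{split}
\Theta_{m,P}(\gamma z)&=\eps(\gamma)^r(c\lambda)^k\,|\det A|^{1/2}e(\varsigma/8)\\
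&\quad\cdot\lambda^{r/2}\sum_{\mu\in\Z^r}m(\mu)e(\xi Q(\mu))\int_{\R_{\geq0}^r}U(u)\,e(\lambda\Psi_\mu(u))\,du,
\end{split}
\end{equation}
where the sum is taken symmetrically in each coordinate of $A\mu$.

Let $\theta_i=\partial_i\Psi_\mu=(A(\mu-u))_i$. Take a smooth function $\chi$ which is supported in a small interval $(-\delta,\delta)$ and equal to $1$ near $0$, and put $g(\theta)=-(1-\chi(\theta))/(2\pi i\theta)$. For any amplitude $b$ we have
\begin{equation*}
\begin{split}
\int_0^\infty b\,e(\lambda\Psi_\mu)\,du_i&=\int_0^\infty\chi(\theta_i)\,b\,e(\lambda\Psi_\mu)\,du_i+\lambda^{-1}\Bigl[g(\theta_i)\,b\,e(\lambda\Psi_\mu)\Bigr]_{u_i=0}\\
&\quad+\lambda^{-1}\int_0^\infty\partial_i\bigl(g(\theta_i)b\bigr)\,e(\lambda\Psi_\mu)\,du_i.
\end{split}
\end{equation*}
We integrate the last term by parts $r+1$ more times, and we do all this for $i=1,\dots,r$ in turn. Each amplitude that arises is a constant multiple of
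\begin{equation}\label{amp}
\lambda^{-j}\,\partial^\alpha U(u)\prod_{i=1}^rg_i(\theta_i),
\end{equation}
where $g_i(\theta)=O(\theta^{-2})$ together with its derivatives, except that $g_i=g$ can occur when $u_i$ has been put equal to $0$. The coefficient $m(\mu)e(\xi Q(\mu))$, extended by zero, is a periodic function of $A\mu\in\Z^r$. So the sum over $\mu$ splits into finitely many products of one-dimensional sums. These converge, either absolutely or like the series for the cotangent, and they are bounded. Hence the terms that contain a remainder integral contribute $O(\lambda^{-r-2})$ to the sum in \eqref{poisson}, and we can drop them.

Each remaining term is an integral over the orthant of some $V_S$. Let $T$ be the complement of $S$. For $i\in S$ the function $g_i$ is $\chi$ or one of its derivatives. We have $j\geq|T|$, and $j=0$ if $T$ is empty. The only term with $j=|T|$ has amplitude
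\begin{equation}\label{lead}
\lambda^{-|T|}\,U(u)\prod_{i\in S}\chi(\theta_i)\prod_{i\in T}g(\theta_i).
\end{equation}
Write $\mu=\mu'+\mu''$ with $\mu'=\pi_S\mu$. On $V_S$ we have $\Psi_\mu(u)=Q(\mu')-Q(u-\mu')$. Since $A_S$ is invertible, the factors with $i\in S$ confine $u$ to within $O(\delta)$ of $\mu'$. As $\mu'$ lies in a lattice, for small $\delta$ the integral vanishes unless $\mu'$ is in the orthant, and then we may replace the orthant by its tangent cone at $\mu'$.

We sum over $\mu''$ first. This gives a smooth amplitude whose derivatives decay rapidly with $\mu'$, so we can apply Lemma \ref{fresnel} and then sum over $\mu'$. The operator $\cL_l$, applied to \eqref{amp}, contributes to the second line of \eqref{poisson} a term of order
\begin{equation*}
\lambda^{r/2-j-|S|/2-l/2}=\lambda^{-(j-|T|)-(|T|+l)/2}.
\end{equation*}
So up to $O(\lambda^{-3/2})$ we only need \eqref{lead}, and only for $|T|+l\leq2$.

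The numbers $x_i=(A\mu'')_i$ with $i\in T$ are coordinates on $V_S^\perp$, and $\theta_i=x_i$ at $u=\mu'$. They lie in a discrete set. So near $u=\mu'$ the factor $g(\theta_i)$ vanishes if $x_i=0$ and equals $-1/(2\pi i\theta_i)$ otherwise, while the factors $\chi(\theta_i)$ equal $1$. Splitting $\mu''$ into classes modulo $M\Z^r\cap V_S^\perp$, we write $m(\mu'+\mu'')$ as a finite sum of products $m'(\mu')m''(\mu'')$ with $m'\in\mathcal P_S$. After rescaling the $x_i$ to integers, the sums over $\mu''$ then have the form \eqref{sums}. For $|T|=1$ we get $R=1/x$ if $l=0$, and $R=1/x$ and $1/x^2$ if $l=1$. For $|T|=2$ we get $R=1/(x_1x_2)$.

In the last case $Q(\mu'')=\frac12x^t(A^{-1})_Tx$. The diagonal entries of $(A^{-1})_T$ are quotients of principal minors of $A$, and its determinant is $\det A_S/\det A$. So the binary sum is admissible.

In the sums over $\mu'$ the exponential factor is
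\begin{equation*}
e\bigl((\xi+\lambda+\eta)Q(\mu')\bigr)=q^{Q(\mu')}\,e\bigl(y^2Q(\mu')/w\bigr).
\end{equation*}
We substitute $\lambda=w-iy$ and $\eta=iy+y^2/w$ and expand in powers of $w^{-1/2}$. This gives an expansion of the required shape, whose coefficients are polynomials in $y$ with holomorphic coefficients. The left hand side is holomorphic and the error is locally uniform, so the three coefficients are holomorphic in $\tau$. Hence only their terms of degree $0$ in $y$ survive. These involve only $P$ and its derivatives, so they lie in $\cS\otimes E$.

The term $T=\emptyset$, $l=0$ gives
\begin{equation*}
\Theta^\sharp_{m,P}=\sum_{\mu\in\Z_{\geq0}^r}\omega(\mu)\,m(\mu)P(\mu)\,q^{Q(\mu)},
\end{equation*}
where $\omega(\mu)$ is the quotient of $\cL_0$ for the tangent cone at $\mu$ by $\cL_0$ for $\R^r$. It depends only on which coordinates of $\mu$ vanish, and it is $1$ if none does. This proves (1). The coefficient $G_1$ comes from $T=\emptyset$, $l=1$, which is independent of $\gamma$, and from $|T|=1$, $l=0$, where the weights are a constant multiple of the $\omega$ of the face $S$. This proves (2), and we have already seen (3).

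For the series of a face the same proof applies. The functions $m'$ on a smaller face $S'$ then lie in $\mathcal P_{S'}$, because $\pi_{S'}\pi_S=\pi_{S'}$.
\end{proof}

\begin{remark}\label{sharp}
By (1), the functions $\Theta^\sharp$ of all faces also span $E$. Restriction to a face of codimension $j$ lowers $k$ by $j/2$. So the proposition remains true with $\Theta^\sharp_{m,P}$ on the left hand side, if we add to $G_1$ and $G_2$ elements of $E$ whose coefficients are $O(c^{-1/2}\log c)$.
\end{remark}

\section{The expansions of $h$, $L$ and $f_\phi$}\label{secother}
For a mock theta function the transformation law of \eqref{mock} gives, with a root of unity $\eps_h(\gamma)$,
\begin{equation}\label{mockexp}
\begin{split}
h(\gamma z)&=\eps_h(\gamma)(cw)^{1/2}\Bigl(h(\tau)+i\int_0^\infty\frac{g(-\xi+iu)}{\sqrt{u-iw}}\,du\Bigr)\\
&=\eps_h(\gamma)(cw)^{1/2}\Bigl(h(\tau)+C_\gamma\,w^{-1/2}+O(|w|^{-3/2})\Bigr),
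\end{split}
\end{equation}
for some constant $C_\gamma$. The next two lemmas are asymptotic forms of the period relations in \cite{LZ,BC}. We prove them because we need the dependence on $\gamma$.

\begin{lemma}\label{lambert}
For $L=\sum m(\nu)\nu_1^{k-1}q^{\nu_1\nu_2}$ there are constants $\alpha$ and $\beta$, independent of $\gamma$, and an $F\in\cS$, such that
\begin{equation*}
(cw)^{-k}L(\gamma z)=L(\tau)+\alpha+O(|w|^{-3/2})+\begin{cases}\beta\log w+F(\gamma)\,w^{-1}&\text{if }k=1,\\ \beta\,w^{1-k}&\text{if }k\geq2.\end{cases}
\end{equation*}
\end{lemma}
\begin{proof}
With $m_\gamma$ as in Lemma \ref{gauss}, for $Q=\nu_1\nu_2$, we have
\begin{equation}\label{mellin}
L(\gamma z)=\frac1{2\pi i}\int_{\re v=k+1}\Gamma(v)\,Z(v)\Bigl(\frac{c^2w}{2\pi i}\Bigr)^vdv,
\end{equation}
where
\begin{equation*}
Z(v)=c^{k-1-2v}\sum_{1\leq\nu_1,\nu_2\leq c}m_\gamma(\nu)\,\zeta\Bigl(v-k+1,\frac{\nu_1}c\Bigr)\zeta\Bigl(v,\frac{\nu_2}c\Bigr).
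\end{equation*}
We move the line of integration to $\re v=-\frac12$. The polar parts of the last sum only involve the row and column sums of $m_\gamma$. If $m$ has period $M$, then $\sum_{\nu_2}m_\gamma(\nu)$ vanishes unless $\nu_1/c=j/M$ for an integer $j$, and then it equals $\frac cM\sum_{l\bmod M}m(0,l)e(jl/M)$. The same holds with the variables interchanged. So the poles at $v=1$ and $v=k$ contribute $c^k$ times a function of $w$ which is independent of $\gamma$. This gives the terms with $\alpha$ and $\beta$.

The pole at $v=0$ contributes $Z(0)$, which matters only for $k=1$. The terms with $\nu_1=c$ or $\nu_2=c$ give a constant independent of $\gamma$. In the others we use the Fourier series of $\zeta(0,x)=\frac12-x$ and Lemma \ref{gauss}, and we find
\begin{equation*}
F(\gamma)=\frac{Z(0)}c=-\frac1{4\pi^2}\sum_{\mu_1\mu_2\neq0}\frac{m(\mu)\,e(\xi\mu_1\mu_2)}{\mu_1\mu_2}+O(1/c).
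\end{equation*}

By Hurwitz's formula and Lemma \ref{gauss}, the integral on $\re v=-\frac12$ is
\begin{equation*}
\Bigl(\frac c{2\pi}\Bigr)^k\sum_{\mu_1\mu_2\neq0}\frac{m(\mu)e(\xi\mu_1\mu_2)}{4\pi i}\int\frac{\Gamma(k-v)}{\sin\pi v}(-2\pi iw)^v(-i\mu_1)^{v-1}(-i\mu_2)^{v-k}\,dv.
\end{equation*}
The terms with $\mu_1,\mu_2>0$ contain the factor $e^{-\pi iv}=e^{\pi iv}-2i\sin\pi v$. By
\begin{equation}\label{cahen}
\frac1{2\pi i}\int\Gamma(k-v)X^v\,dv=X^ke^{-X}
\end{equation}
the part with $-2i\sin\pi v$ gives $(cw)^kL(\tau)$. In all that remains, the number raised to the power $v$ has argument $\arg w\pm\frac\pi2$, while $\Gamma(k-v)/\sin\pi v$ decays like $e^{-3\pi|v|/2}$ up to a power of $|v|$. So the rest is $O(|w|^{-1/2})$.
\end{proof}

\begin{lemma}\label{maass}
Let $\phi\in\cM_s$, and suppose that both $\phi$ and $\psi=\phi\circ\gamma$ have period $1$. Then
\begin{equation*}
f_\phi(\gamma z)=(cw)^{2s}\Bigl(f_\psi(\tau)+W_\psi(\xi)\,w^{-2s}+o(|w|^{-1})\Bigr).
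\end{equation*}
Here $W_\psi$ is the continuous function on $\R/\Z$ with Fourier series
\begin{equation*}
-C_s\sum_{n\neq0}\sgn(n)\,|n|^{-s-1/2}a_\psi(n)\,e(n\xi),\qquad C_s=\frac{2\,\Gamma(2s)\sin\pi s}{(2\pi)^{2s+1}}\neq0.
\end{equation*}
\end{lemma}
\begin{proof}
The function $f_\phi(\gamma z)$ is given by the integral \eqref{mellin}, on the line $\re v=2$, with $Z(v)=\sum_{n>0}a_\phi(n)e(na/c)\,n^{s-1/2-v}$. We take Mellin transforms of the identity $\phi(a/c+iy)=\psi(\xi+i/(c^2y))$ and of the corresponding identity for the $x$-derivatives. This shows that $Z$ and
\begin{equation*}
Z_\pm(v)=\sum_{\pm n>0}a_\psi(n)\,e(n\xi)\,|n|^{v-s-1/2}
\end{equation*}
are entire, of polynomial growth in vertical strips, and satisfy the usual functional equation
\begin{equation*}
Z(v)=\frac{2c^{2s-2v}}{(2\pi)^{2s+1-2v}}\Gamma(1-v)\Gamma(2s-v)\bigl(\sin\pi(v-s)\,Z_+(v)+\sin\pi s\;Z_-(v)\bigr).
\end{equation*}
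Again we move the line to $\re v=-\frac12$. There the $Z_\pm$ converge absolutely, since $\sum_{|n|\leq X}|a_\psi(n)|^2=O(X)$. We write
\begin{equation*}
\sin\pi(v-s)=e^{\pi is}\sin\pi v-e^{\pi iv}\sin\pi s.
\end{equation*}
By \eqref{cahen} with $k=2s$ the first part gives $(cw)^{2s}f_\psi(\tau)$. As before the rest is $O(|w|^{-1/2})$, which suffices because $\re s>\frac14$.

The residue at $v=0$ is $Z(0)=-c^{2s}C_s\,(Z_+-Z_-)(0)$. Up to a non-zero constant, $(Z_+-Z_-)(0)$ equals $\int_0^\infty y^s\,\partial_x\psi(\xi+iy)\,dy$. This integral converges uniformly for $\xi\in\R$, since $y\,\partial_x\psi$ is bounded and decays exponentially as $y\to\infty$. So it is continuous in $\xi$, and its Fourier coefficients can be computed term by term.
\end{proof}

We can differentiate all these expansions, by Cauchy's estimate. If $f(\gamma z)=(cw)^kG$, with $G$ as in one of them, then induction on $j$ gives
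\begin{equation}\label{deriv}
(D^jf)(\gamma z)=(cw)^{k+2j}\Bigl(D^jG+\frac{j(k+j-1)}{2\pi iw}\,D^{j-1}G+o(|w|^{-1})\Bigr).
\end{equation}

\section{Mean values of the unary and binary sums}
Let $p\nmid N$ be a prime. For each of the $p-1$ integers $d\equiv1\bmod N$ with $0<d<Np$ and $p\nmid d$ we choose a $\gamma\in\Gamma_1(N)$ with bottom row $(Np,d)$. For a function $F$ of $\gamma$ and an integer $n\neq0$ we put
\begin{equation*}
\widehat F(n):=\lim_{p\to\infty}\frac1{p-1}\sum_dF(\gamma)\,e(-n\xi).
\end{equation*}
If $F$ is a continuous function of $\xi\in\R/\Z$, then $\widehat F(n)$ is its Fourier coefficient. If $F$ is constant, or tends to $0$ as $c\to\infty$, then $\widehat F(n)=0$.

\begin{lemma}\label{mean}
For a unary or binary sum \eqref{sums} we have
\begin{equation*}
\widehat F(n)=\sum_{Q_0(x)=n,\ x_i\neq0}m(x)R(x).
\end{equation*}
\end{lemma}
\begin{proof}
The series on the right converges absolutely: it is either finite or a sum over finitely many orbits of a hyperbolic automorph. For $R=1/x^2$ the function $F$ is continuous and there is nothing to prove. Otherwise we use \eqref{cot}, in which the product of cotangents tends to $R(x)$ and is at most $|R(x)|$ in absolute value.

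The average of $e(\xi(Q_0(x)-n))$ over $d$ is $O(1/p)$ unless $Q_0(x)\equiv n\bmod p$, so the other $x$ contribute $O(p^{-1}\log^2p)$. If $Q_0(x)\equiv n\bmod p$ but $Q_0(x)\neq n$, then the largest coordinate of $x$ is $\gg\sqrt p$. Given the other coordinate, if there is one, it has $O(1)$ possible values, because for large $p$ the conic $Q_0\equiv n$ contains no line. So these $x$ contribute $O(p^{-1/2}\log p)$. The terms with $Q_0(x)=n$ give the stated limit, by dominated convergence.
\end{proof}

\begin{lemma}\label{hecke}
Let $\psi\in\cM_{1/2}$ be invariant under $\Gamma_1(N)$, and suppose that there is an $F\in\cS$ with $a_\psi(n)=n\widehat F(n)$ for all $n\neq0$. Then $\psi\in\cZ_\cK$.
\end{lemma}
\begin{proof}
We use the following facts about cuspidal newforms $\pi$ and $\pi'$, with normalized Hecke eigenvalues $\lambda_\pi(p)$ and $\lambda_{\pi'}(p)$. By the theory of Rankin and Selberg (see \cite[chapter 5]{IK}), as $v\downarrow1$
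\begin{equation}\label{rs}
\begin{split}
\sum_p\lambda_\pi(p)\overline{\lambda_{\pi'}(p)}\,p^{-v}&=\delta_{\pi,\pi'}\log\frac1{v-1}+O(1),\\
\sum_p\lambda_\pi(p)\chi(p)\,p^{-v}&=O(1),
\end{split}
\end{equation}
for every Dirichlet character $\chi$. Further, if $\lambda_\pi(p)=0$ for all but finitely many primes that are inert in a quadratic field $K$, then $\pi$ is induced from a Hecke character of $K$, by strong multiplicity one and \cite{LL}.

Write $\psi=\sum_\pi\psi_\pi$, with $\psi_\pi$ in the oldclass of $\pi$. The coefficients $a_\pi(n)$ of $\psi_\pi$ satisfy $a_\pi(pn)=\lambda_\pi(p)a_\pi(n)$ for $p\nmid Nn$. Fix $\pi_0$ and $n_0$ with $a_{\pi_0}(n_0)\neq0$. Let $K_1,\dots,K_l$ be the fields of the anisotropic binary forms $Q_0$ that occur in $F$, and suppose that $\pi_0$ is induced from none of them. Then we can choose distinct large primes $p_i$, inert in $K_i$, with $\lambda_{\pi_0}(p_i)\neq0$. For $n_1=n_0p_1\cdots p_l$ we have $a_{\pi_0}(n_1)\neq0$.

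We now apply Lemma \ref{mean} with $n=n_1p$ and $p$ a large prime. The unary forms and the anisotropic binary forms do not represent $n$. For $Q_0=x_1x_2$ the contribution to $n\widehat F(n)$ is $\sum_{x_1x_2=n}m(x)$, which is a periodic function of $p$. Any other isotropic $Q_0$ is a product of two rational linear forms, neither of which is a multiple of $x_1$ or of $x_2$. The equation $Q_0(x)=n$ then has $O(1)$ solutions, and at each of them one linear form is bounded and the other has size $p$. So $|x_1x_2|\gg p^2$, and the contribution is $O(1/p)$. Altogether
\begin{equation*}
\sum_\pi a_\pi(n_1)\lambda_\pi(p)=(\text{a periodic function of }p)+O(1/p).
\end{equation*}
If we multiply by $\overline{\lambda_{\pi_0}(p)}\,p^{-v}$ and sum over $p$, then \eqref{rs} gives $a_{\pi_0}(n_1)=0$, a contradiction.

So $\pi_0$ is induced from a Hecke character of some $K_i$. In weight $0$ and eigenvalue $1/4$ the parameter of $\pi_0$ at infinity is $1\oplus1$ or $\sgn\oplus\sgn$, which is not induced from $\C^\times$. Hence $K_i$ is real, and so it lies in $\cK$. Moreover the character has finite order and the same sign at both real places. Therefore $\psi_{\pi_0}\in\cZ_{K_i}$.
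\end{proof}

\section{Proof of Theorems \ref{main} and \ref{indep}}
\begin{proof}[Proof of Theorem \ref{indep}]
A relation involves finitely many generators of $\cT_\cK$ and finitely many derivatives. Let $\cV=\bigoplus_s\cV_s$ be the span of the translates of the $\phi_i$ under $\SL_2(\Z)$. This space is finite-dimensional and the group acts on it through a finite quotient. Replacing $\tau$ by $\ell\tau$ preserves $\cT_\cK$ and $\cZ_\cK$, and conjugates $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}a&\ell b\\c/\ell&d\end{smallmatrix}\right)$. So we may assume that the conventions of section \ref{sectheta} hold, that all elements of $\cV$ have period $1$, and that $\Gamma_1(N)$ acts on $\cV$ through a finite quotient.

Take $J$ large, and let $\mathbf x=(\mathbf x_i)$ be the following finite list of functions, each with a weight $k_i$:
\begin{enumerate}
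\item the $\Theta^\sharp$ of all faces of the forms $Q$ involved, with $m$ in a basis of $\mathcal P_S$ and $P$ a monomial of degree at most $J$, of weight $\frac12|S|+\deg P$;
\item the $D^j(L+\alpha)$, with $\alpha$ as in Lemma \ref{lambert}, of weight $k+2j$;
\item the $D^jh$, of weight $\frac12+2j$;
\item the $D^jf_\psi$, with $\psi$ in a basis of $\cV_s$, of weight $2s+2j$.
\end{enumerate}
Here $0\leq j\leq J$. Since $D\Theta_{m,P}=\Theta_{m,PQ}$, we do not need derivatives in (1). Let $I\subset\C[X]$ be the ideal of the polynomials that vanish at $\mathbf x(\tau)$ for all $\tau$. By a vector field we mean a derivation of $\C[X]$ which maps each $X_i$ to a polynomial of degree at most $1$. The vector fields that preserve $I$ form a finite-dimensional Lie algebra $\g$. For $\ell\in\cV_s^*$ we let $\partial_{\ell,j}$ be the constant vector field with component $\ell(\psi)$ at $D^jf_\psi$, and $0$ elsewhere. Our aim is to show that $\partial_{\ell,j}\in\g$ whenever $\ell$ vanishes on $\cV_s\cap\cZ_\cK$.

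By sections \ref{sectheta} and \ref{secother} we have
\begin{equation}\label{all}
\mathbf x(\gamma z)=\rho_\gamma\,(cw)^{\mathbf k}\bigl(\mathbf u_w+\mathbf b\log w\bigr),
\end{equation}
where $(cw)^{\mathbf k}$ multiplies the $i$th coordinate by $(cw)^{k_i}$, and
\begin{equation}\label{uw}
\begin{split}
\mathbf u_w=\mathbf x(\tau)&+w^{-1/2}\,\delta_\gamma\mathbf x(\tau)+w^{-1}\,\eta_\gamma\mathbf x(\tau)+w^{-1}(\log w)\,\mathbf b'\\
&+\sum_{s\neq1/2}w^{-2s}\,\mathbf a_{s,\gamma}+o(|w|^{-1}).
\end{split}
\end{equation}
The linear map $\rho_\gamma$ has finite order and preserves the weights. It multiplies the coordinates (1) by $\eps(\gamma)^{2k_i}$, fixes (2), multiplies (3) by roots of unity, and acts on (4) through $\psi\mapsto\psi\circ\gamma$. The vectors $\mathbf b$ and $\mathbf b'$ are constant. The vector $\mathbf a_{s,\gamma}$ has component $W_\psi(\xi)$ at $f_\psi$ for $\psi\in\cV_s$, and $0$ elsewhere. Finally $\delta_\gamma$ and $\eta_\gamma$ are the vector fields that we read off from Remark \ref{sharp}, Lemmas \ref{lambert} and \ref{maass}, and equations \eqref{mockexp} and \eqref{deriv}. Their components on each of the four groups of coordinates only involve that group.

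\emph{The leading term.} Let $R\in I$ and write $R=\sum_kR_k$, with $R_k$ homogeneous of weight $k$. We substitute \eqref{all}, use $\mathbf u_w=\mathbf x(\tau)+O(|w|^{-1/2})$, and keep only the $k$ whose real part has the maximal value $\kappa$. This gives
\begin{equation*}
\sum_{\re k=\kappa}(cw)^{k-\kappa}\,R_k\bigl(\rho_\gamma(\mathbf x(\tau)+\mathbf b\log w)\bigr)\longrightarrow0.
\end{equation*}
No non-trivial linear combination of the functions $w^{i\theta}\log^lw$, with $\theta\in\R$ and $l\geq0$, tends to $0$. So for these $k$ we have $R_k(\rho_\gamma(X+v\mathbf b))\in I$ for all $v\in\C$. Taking $v=0$ and repeating the argument, we get $R_k\in I$, since $\rho_\gamma$ has finite order. By induction $I$ is homogeneous, and it is invariant under $\rho_\gamma$ and under translation by multiples of $\mathbf b$. From \eqref{all} we conclude that
\begin{equation*}
R(\mathbf u_w)=0\qquad\text{for all}\ R\in I.
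\end{equation*}

\emph{The lower order terms.} We expand $R(\mathbf u_w)$ by means of \eqref{uw}. Since $\re s>\frac14$, the only product of two correction terms that is not $o(|w|^{-1})$ is the square of the first. The coefficients of $w^{-1/2}$ and of $w^{-2s}$ show that $\delta_\gamma$ and the constant vector fields $\mathbf a_{s,\gamma}$ lie in $\g$. The coefficient of $w^{-1}$ shows that
\begin{equation*}
\eta_\gamma R+\frac12\sum_{i,i'}\frac{\partial^2R}{\partial X_i\partial X_{i'}}\,(\delta_\gamma X_i)(\delta_\gamma X_{i'})\in I.
\end{equation*}
Subtracting $\frac12\delta_\gamma^2R\in I$, we see that the vector field $\zeta_\gamma$ given by
\begin{equation*}
\zeta_\gamma X_i=\eta_\gamma X_i-\tfrac12\,\delta_\gamma^2X_i
\end{equation*}
lies in $\g$.

The components of $\zeta_\gamma$ on (1), (2) and (3) have coefficients in $\cS$. On (2) and (3) this is clear, because there $\delta_\gamma^2X_i=0$. On (1) we use Proposition \ref{theta}, Remark \ref{sharp} and \eqref{cot}. The only new terms in $\delta_\gamma^2X_i$ are products of two unary sums, which belong to faces $S\supset S_1\supset S'$ of consecutive dimensions. Such a product is a binary sum for a diagonalization of $Q$ on the orthogonal complement of $V_{S'}$ in $V_S$, so it is admissible.

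On (4) the field $\delta_\gamma$ vanishes. The component of $\zeta_\gamma$ at $f_\psi$ is $W_\psi(\xi)$ if $s=\frac12$, and $0$ otherwise. By \eqref{deriv} its component at $D^jf_\psi$, for $j\geq1$, is
\begin{equation}\label{lower}
\frac{j(2s+j-1)}{2\pi i}\,D^{j-1}f_\psi.
\end{equation}

\emph{The fields $\partial_{\ell,0}$.} Let $\Lambda_s=\{\ell\in\cV_s^*\mid\partial_{\ell,0}\in\g\}$, and let $\psi_0\in\cV_s$ be annihilated by $\Lambda_s$. We claim that $\psi_0\in\cZ_\cK$. If $s\neq\frac12$, then $\mathbf a_{s,\gamma}\in\g$ gives $W_{\psi_0}(\xi)=0$ for a dense set of $\xi$, and so $\psi_0=0$.

Let $s=\frac12$. By Lemma \ref{mean} the mean value $\widehat\zeta(n)$ exists for $n\neq0$, and it lies in $\g$, since $\g$ is closed. We have
\begin{equation}\label{zetahat}
\widehat\zeta(n)=\partial_{\ell_n,0}+\vartheta_n,\qquad\ell_n(\psi)=-\frac{a_\psi(n)}{2\pi^2n},
\end{equation}
where $\vartheta_n$ only involves the coordinates (1) and (2). Its coefficients have the form $\widehat F(n)$, with $F\in\cS$ independent of $n$.

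Take any $\gamma$ and consider $\rho_\gamma$, composed with $X_i\mapsto e(k_i)X_i$ if $\eps(\gamma)=-1$. This automorphism preserves $I$, fixes the coordinates (1) and (2), and acts on the $f_\psi$ with $\psi\in\cV_{1/2}$ through $\psi\mapsto\psi\circ\gamma$. We conjugate \eqref{zetahat} by it and subtract \eqref{zetahat}. Then $\vartheta_n$ cancels, and we see that $\psi\mapsto\ell_n(\psi\circ\gamma-\psi)$ lies in $\Lambda_{1/2}$. So $\psi_0\circ\gamma$ and $\psi_0$ have the same Fourier coefficients. The elements with $c>0$ generate $\Gamma_1(N)$, and hence $\psi_0$ is invariant under this group.

The linear form $\partial_{\ell,0}\mapsto\ell(\psi_0)$ vanishes on those $\partial_{\ell,0}$ that lie in $\g$. So it extends to a linear form on all vector fields which vanishes on $\g$. Applying this form to \eqref{zetahat} gives $a_{\psi_0}(n)=n\widehat F(n)$ for a single $F\in\cS$ and all $n\neq0$. Lemma \ref{hecke} now proves the claim. By duality, $\Lambda_s$ contains every $\ell$ that vanishes on $\cV_s\cap\cZ_\cK$.

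\emph{The derivatives.} From \eqref{lower} we get, for $j<J$,
\begin{equation*}
[\partial_{\ell,j},\zeta_\gamma]=\frac{(j+1)(2s+j)}{2\pi i}\,\partial_{\ell,j+1}.
\end{equation*}
So $\partial_{\ell,j}\in\g$ for all $\ell\in\Lambda_s$ and all $j\leq J$. Since the $\phi_i$ are linearly independent modulo $\cZ_\cK$, we can choose such $\ell$ dual to the $\phi_i$. We obtain derivations of the ring $\C[\mathbf x]$, one for each $D^jf_{\phi_i}$, which send this function to $1$ and annihilate all the other $D^{j'}f_{\phi_{i'}}$ as well as the functions (1), (2) and (3).

Suppose that there is a non-trivial relation among the $D^jf_{\phi_i}$ over the ring generated by (1), (2) and (3), and take one of minimal degree. One of these derivations turns it into a non-trivial relation of smaller degree. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (2) implies (1) is trivial, and that (1) implies (3) is Theorem \ref{indep} for a single form. It remains to prove (2) for $\phi=\phi_\chi$.

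Let $\mathfrak b$ run through integral representatives of the narrow ideal classes, prime to the conductor of $\chi$, and let $u>1$ generate the totally positive units. The ideals in the class of $\mathfrak b^{-1}$ are the $\beta\mathfrak b^{-1}$, where $\beta\neq0$ runs through the elements of $\mathfrak b$ in the cone spanned by $1$ and $u$, and each of the two edges is counted with a factor $\frac12$. Write $\beta=(\nu_1+\nu_2u)/\ell$ with a suitable integer $\ell$. Then $\Nm\beta/\Nm\mathfrak b$ is a regular form in $\nu$ of signature $(1,1)$, and $\chi(\beta\mathfrak b^{-1})$, extended by zero outside $\mathfrak b$, agrees on the cone with a periodic function $m(\nu)$. The terms with $\nu=0$ vanish if the conductor is non-trivial, and otherwise they cancel in the sum over $\mathfrak b$.
\end{proof}

\section{An example: $\sigma$ and $\sigma^*$}
By \eqref{sigma} and Remark \ref{large}, $\sigma$ is a theta function of the kind that we consider, but its quadratic form has the real field $\Q(\sqrt6)$. Changing the sign of one of the two cones in \eqref{sigma} leads to a function related to a sixth order mock theta function, as is observed in \cite{zwegers}. So one might expect some relation between $\sigma$ and the mock or false theta functions. There is none.

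\begin{theorem}
The functions $\sigma$ and $\sigma^*$ and all their derivatives are algebraically independent over the differential field generated by $\tau$, the powers of $q$, the modular forms, the mock theta functions, the Lambert series, the products in Remark \ref{large}, and the theta functions of all rational polyhedral cones in positive definite lattices.
\end{theorem}
\begin{proof}
By \cite{cohen} we have $\phi_0\in\cM_{1/2}$, and so also $\phi_0^*(\tau):=\phi_0(-\overline\tau)$ lies in $\cM_{1/2}$. Their $q$-series are
\begin{equation*}
f_{\phi_0}=q^{1/24}\sigma(q)\qquad\text{and}\qquad f_{\phi_0^*}=q^{-1/24}\sigma^*(q).
\end{equation*}
The exponents differ modulo $1$, so the two forms are linearly independent. Theorem \ref{indep} with $\cK=\emptyset$ shows that these series are differentially independent over $\cT_\emptyset$. They remain so over every differentially algebraic extension. By Remark \ref{large} there is such an extension that contains all the functions listed, and in particular $q^{1/24}$.
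\end{proof}

\section{The waveforms attached to Galois representations}
Let $\rho$ be an irreducible two-dimensional complex representation of the absolute Galois group of $\Q$. Let $\sum a(n)n^{-v}$ be its Artin $L$-function, and put $f_\rho=\sum_{n\geq1}a(n)q^n$. We assume that $\rho$ is automorphic, which holds for instance if its image is solvable \cite{langlands,tunnell}. Then $f_\rho$ is a newform of weight one if $\rho$ is odd, and $f_\rho=f_\phi$ for a Maass newform $\phi$ of eigenvalue $1/4$ if $\rho$ is even.

\begin{theorem}
If $\rho$ is odd or dihedral, then $f_\rho$ is algebraic over $\cT$. If $\rho_1,\dots,\rho_l$ are even, pairwise non-isomorphic, and of tetrahedral, octahedral or icosahedral type, then the $f_{\rho_i}$ and all their derivatives are algebraically independent over $\cT$.
\end{theorem}
\begin{proof}
A modular form of weight one is algebraic over $\C(E_4,E_6)\subset\cT$. If $\rho$ is even, then complex conjugation acts by a scalar. So an even dihedral $\rho$ is induced from a character $\chi$ of a real quadratic field with the same sign at both real places, and $f_\rho=f_{\phi_\chi}\in\cT$ by Theorem \ref{main}. Distinct non-dihedral newforms are orthogonal to each other and to all the spaces $\cZ_K$, so the second statement follows from Theorem \ref{indep}.
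\end{proof}

In the second statement we may also adjoin the $q$-series of any linearly independent Maass cusp forms on $\SL_2(\Z)$, since their eigenvalues are larger than $1/4$.

\end{document}
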